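\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={16cm,23cm},left=2.5cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Pointwise ergodicity for positive contractions on r.i.~spaces]{Pointwise ergodicity for positive contractions on rearrangement-invariant spaces}
\author{Claude}
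\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Akcoglu's ergodic theorem from the Lebesgue spaces to a large class of rearrangement-invariant Banach function spaces. Suppose that such a space $X$ and its associate space are uniformly monotone, and that the logarithm of the modulus of monotonicity of $X$ is integrable. We prove that every positive contraction on $X$ satisfies a weak-type maximal inequality and that its Ces\`aro means converge almost everywhere. The operator need not act on any other space. The result covers Orlicz spaces under the $\Delta_2$ and $\nabla_2$ conditions, the Lorentz spaces $L^{p,q}$, $p,q\in(1,\infty)$, and all rearrangement-invariant spaces that are uniformly smooth and uniformly convex of power type. Examples show that the result is close to optimal: a modulus as small as $\exp(-\varepsilon^{-\alpha})$ is sufficient if $\alpha<1$ but not if $\alpha>1$, and the weak-type inequality cannot be replaced by a strong-type one.

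\medskip
\noindent Keywords: rearrangement-invariant Banach function space, positive contraction, pointwise ergodic theorem, maximal inequality, uniform monotonicity.

\medskip
\noindent MSC 2020: 47A35, 46E30, 47B65, 46B20.
\end{abstract}

\maketitle

\section{Introduction}

A linear operator $T$ on a space $X$ of measurable functions is called \emph{pointwise ergodic} if its Ces\`aro means
\begin{equation*}
A_nf=\frac1n\sum_{i=0}^{n-1}T^if
\end{equation*}
converge almost everywhere for every $f\in X$. Birkhoff \cite{Birkhoff} established this property in 1931 for compositions with measure-preserving maps, and Dunford and Schwartz \cite{DS} extended it in 1956 to all operators that are contractions on both $L^1$ and $L^\infty$. The problem is much harder when $T$ is given on one space only. Chacon \cite{Chacon} showed that a positive contraction on $L^1$ need not be pointwise ergodic. For $1<p<\infty$, Ionescu Tulcea \cite{IT} treated the invertible isometries of $L^p$ that are positive, and in 1975 Akcoglu \cite{Akcoglu} proved that \emph{every positive contraction on $L^p$ is pointwise ergodic}. We refer to \cite{Krengel} for the history of these results.

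Convergence of the means in norm holds for every contraction on every reflexive Banach space \cite{Lorch}, so it is natural to ask on which spaces Akcoglu's theorem is true. The first class to consider is that of the \emph{rearrangement-invariant} (r.i.) Banach function spaces, which includes the Orlicz and Lorentz spaces. Pointwise ergodic theorems on such spaces have been obtained for Dunford--Schwartz operators by Chilin, \c{C}\"omez and Litvinov \cite{CCL,CL}, and for a class of power-bounded composition operators by Kalmes and Pe\v{s}a \cite{KP}. In these results the operator acts on $L^1$ and $L^\infty$, and the maximal inequality on $X$ is inherited from these two spaces. A general positive contraction on $X$ offers no such endpoints. Akcoglu's proof is not available either, as it rests on a dilation theorem for $L^p$ (see also \cite{AS77}).

In this paper, we show that Akcoglu's theorem holds on every r.i.~space whose norm satisfies a mild geometric condition. The \emph{modulus of monotonicity} of $X$ is
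\begin{equation}\label{EqModulus}
m_X(\varepsilon)=\inf\bigl\{1-\norm{f-g}_X;\ 0\le g\le f,\ \norm f_X=1,\ \norm g_X\ge\varepsilon\bigr\},\qquad\varepsilon\in[0,1],
\end{equation}
and $X$ is \emph{uniformly monotone} if $m_X(\varepsilon)>0$ for all $\varepsilon>0$. This is the lattice counterpart of uniform convexity, and it was used in ergodic theory by Akcoglu and Sucheston \cite{AS85}. We denote by $X'$ the associate space of $X$ and by $T^{\#}f=\sup_{n\ge1}A_n\abs f$ the maximal ergodic operator.

\begin{theorem}\label{ThmMain}
Let $X$ be an r.i.~Banach function space over a $\sigma$-finite and resonant measure space $(\mathcal R,\mu)$. Assume that $X$ and $X'$ are uniformly monotone and that
\begin{equation}\label{EqDini}
\int_0^1\log\frac1{m_X(\varepsilon)}\,d\varepsilon<\infty.
\end{equation}
Then every positive contraction $T$ on $X$ is pointwise ergodic. Moreover,
\begin{equation}\label{EqWeak}
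s\,\norm{\chi_{\{T^{\#}f>s\}}}_X\le C\norm f_X\qquad\text{for every }f\in X\text{ and }s>0,
\end{equation}
where $C$ depends only on $m_{X'}(1/5)$ and on the integral in \eqref{EqDini}.
\end{theorem}

The assumptions hold whenever $X$ is uniformly smooth and uniformly convex of power type. They also hold whenever $X$ satisfies non-trivial upper and lower estimates with constant one (Proposition~\ref{PropSufficient}). In particular, the theorem applies to the Lorentz spaces $L^{p,q}$, $p,q\in(1,\infty)$, and to the Orlicz spaces whose Young function satisfies the $\Delta_2$ condition together with its complementary function (Examples~\ref{ExLorentz} and~\ref{ExOrlicz}, where the norms are specified). To our knowledge, the result is new already for $L^{p,q}$ with $p\ne q$. The estimate \eqref{EqWeak} is the one obtained by interpolation in \cite[Section~6]{KP} for composition operators.

Chacon's example shows that the assumption on $X'$ cannot be omitted, since $m_{L^1}(\varepsilon)=\varepsilon$. Our second result shows that \eqref{EqDini} cannot be omitted either, and that \eqref{EqWeak} is the right form of the maximal inequality.

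\begin{theorem}\label{ThmSharp}
\leavevmode
\begin{enumerate}
\item For every $\alpha>1$ there is an r.i.~Banach function space $X$ over $(0,\infty)$ such that $X$ and $X'$ are uniformly monotone and $m_X(\varepsilon)\ge\exp(-C\varepsilon^{-\alpha})$ for some constant $C$, together with a positive contraction $T$ on $X$ and a non-negative $f\in X$ for which $\limsup_nA_nf=\infty$ a.e.~on $(0,1)$.
\item There is an r.i.~Banach function space $X$ over $(0,\infty)$ for which $m_X$ and $m_{X'}$ are of power type, together with a positive contraction $T$ on $X$ and $f\in X$ such that $T^{\#}f\notin X$.
\end{enumerate}
\end{theorem}

For $\alpha<1$, the lower bound in (i) implies \eqref{EqDini}, so the critical exponent is $\alpha=1$. We do not decide the critical case itself. The spaces in (i) are reflexive, hence reflexivity alone does not give Akcoglu's theorem on r.i.~spaces. The assumptions of Theorem~\ref{ThmMain} also force reflexivity, so spaces such as $L^{p,1}$ are not covered.

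Our proof starts from the dual form of the maximal inequality, in which the norm of a sum of positive terms is estimated by adding the terms one at a time. This method was used for Doob's inequality by Asmar and Montgomery-Smith \cite{AMS}. Very recently, Ghorui, Hong and Ray \cite{GHR} adapted it to prove Akcoglu's inequality without dilations, including on non-commutative $L^p$-spaces; see \cite{LMWW} for other uses of duality. On $L^p$, the argument closes because a partial sum $u$ is normed by a multiple of $u^{p'-1}$, which increases with $u$. The same idea gives a strong-type inequality on Orlicz spaces (Theorem~\ref{ThmOrlicz}), but by Theorem~\ref{ThmSharp}(ii) it cannot work in general.

What rearrangement invariance does provide is that a norming function of $u$ is ordered in the same way as $u$. Hence it is small at a point provided that $u$ takes larger values on a set of substantial measure. The main new step is to force this situation by adding to $u$ an auxiliary function, which we call a barrier. We show that a barrier can be exchanged for one of twice the height at the cost of a small part of the level set of the maximal function (Lemma~\ref{LemDoubling}). The heights of barriers are bounded, so the level set must be exhausted, and \eqref{EqDini} is what makes the total cost finite.

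Section~\ref{SecPrelim} collects the facts on r.i.~spaces and uniform monotonicity that we need. In Section~\ref{SecResolvents} we pass to finite-dimensional spaces of step functions and prove two lemmas on resolvents. The maximal inequality is proved in Section~\ref{SecMaximal}. Section~\ref{SecPointwise} contains the pointwise ergodic theorem and its applications, and Section~\ref{SecSharp} contains the proof of Theorem~\ref{ThmSharp}.

\section{Preliminaries}\label{SecPrelim}

Our terminology is that of \cite{BS} for function spaces and of \cite{LT} for Banach lattices. The measure space $(\mathcal R,\mu)$ is always $\sigma$-finite and \emph{resonant}, that is, either non-atomic or completely atomic with atoms of equal measure. We write $\pair fg=\int_{\mathcal R}fg\,d\mu$, and $a\lesssim b$ means that $a\le Cb$ for a constant $C$ independent of the relevant variables. An operator is a \emph{contraction} if it is linear and has norm at most one. A modulus is \emph{of power type} if it is bounded from below by a positive multiple of a power of $\varepsilon$.

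\subsection{Rearrangement-invariant spaces}

Let $X$ be an r.i.~Banach function space. As in \cite{BS}, the Fatou property is part of the definition. The associate space $X'$ is normed by $\norm u_{X'}=\sup\{\pair{\abs f}{\abs u};\ \norm f_X\le1\}$ and is again an r.i.~Banach function space. We use the following facts from \cite[Chapters~1 and~2]{BS}.
\begin{enumerate}
\item $X''=X$ with equal norms, and $\norm{\chi_E}_X\norm{\chi_E}_{X'}=\mu(E)$ whenever $\mu(E)<\infty$.
\item $X$ is reflexive if and only if $X$ and $X'$ have absolutely continuous norms. If $X$ has absolutely continuous norm, then the simple functions with supports of finite measure are dense in $X$.
\item Let $\mathcal Q$ be a finite family of disjoint sets of finite positive measure. Then the \emph{averaging operator} $Pf=\sum_{Q\in\mathcal Q}\mu(Q)^{-1}\pair f{\chi_Q}\chi_Q$ is a contraction on $X$.
\end{enumerate}

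\subsection{Uniform monotonicity}

The modulus \eqref{EqModulus} is non-decreasing, it satisfies $m_X(\varepsilon)\le\varepsilon$, and
\begin{equation}\label{EqMono}
\norm f_X-\norm{f-g}_X\ge m_X\bigl(\norm g_X/\norm f_X\bigr)\norm f_X\qquad\text{for }0\le g\le f,\ f\ne0.
\end{equation}

\begin{lemma}\label{LemReflexive}
If $X$ is uniformly monotone, then it has absolutely continuous norm. Consequently, $X$ is reflexive if both $X$ and $X'$ are uniformly monotone.
\end{lemma}

\begin{proof}
Let $0\le f\in X$ and $E_n\downarrow\emptyset$. The Fatou property gives $\norm{f-f\chi_{E_n}}_X\to\norm f_X$, whence $\norm{f\chi_{E_n}}_X\to0$ by \eqref{EqMono}.
\end{proof}

When $X'$ is uniformly monotone, we define $c\in(0,1/5]$ and $\gamma\in(0,1)$ by
\begin{equation}\label{EqCGamma}
c=m_{X'}(1/5),\qquad 2^{-\gamma}=1-c.
\end{equation}

\begin{lemma}\label{LemFundamental}
Let $X'$ be uniformly monotone. If $B\subseteq G$ and $0<\mu(G)<\infty$, then
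\begin{equation*}
\norm{\chi_B}_{X'}\le2\bigl(\mu(B)/\mu(G)\bigr)^\gamma\norm{\chi_G}_{X'}.
\end{equation*}
\end{lemma}

\begin{proof}
If $E$ and $F$ are disjoint and have the same finite positive measure, then $\norm{\chi_F}_{X'}\ge\frac12\norm{\chi_{E\cup F}}_{X'}$. Thus \eqref{EqMono} gives $\norm{\chi_E}_{X'}\le2^{-\gamma}\norm{\chi_{E\cup F}}_{X'}$. For $\mu(B)>0$, apply this $j$ times, where $j$ is the largest integer with $2^j\mu(B)\le\mu(G)$.
\end{proof}

We say that $X$ satisfies an \emph{upper $p$-estimate with constant one} if $\norm{f+g}_X^p\le\norm f_X^p+\norm g_X^p$ for all disjointly supported $f,g$. The reverse inequality defines a \emph{lower $p$-estimate with constant one}. As usual, $p'=p/(p-1)$.

\begin{proposition}\label{PropSufficient}
Let $p,r\in(1,\infty)$.
\begin{enumerate}
\item The modulus $m_X$ dominates the modulus of convexity of $X$. If $X$ is uniformly smooth, then $X'$ is uniformly monotone.
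\item If $X$ satisfies a lower $r$-estimate with constant one, then $m_X(\varepsilon)\ge r^{-1}(\varepsilon/2)^{r+1}$.
\item If $X$ satisfies an upper $p$-estimate with constant one, then $X'$ satisfies a lower $p'$-estimate with constant one. Hence $m_{X'}$ is of power type.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f,g$ be as in \eqref{EqModulus}. Then $f$ and $f-g$ lie in the unit ball at distance at least $\varepsilon$, and their midpoint dominates $f-g$. This proves the first part of (i). The second part follows because $X'$ is a subspace of the uniformly convex space $X^*$.

For (ii), put $B=\{g>\varepsilon f/2\}$. Then $\norm{f\chi_B}_X\ge\norm{g\chi_B}_X\ge\varepsilon/2$, so $\norm{f\chi_{\mathcal R\setminus B}}_X\le1-r^{-1}(\varepsilon/2)^r$. It remains to note that $f-g\le(1-\frac\varepsilon2)f+\frac\varepsilon2f\chi_{\mathcal R\setminus B}$.

For (iii), let $u,v\ge0$ be non-zero and disjointly supported. Test $u+v$ against $af+bg$, where $a^p+b^p=1$ and $f,g\ge0$ are unit vectors of $X$ carried by the supports of $u$ and $v$, respectively. Then take the supremum over $f,g,a,b$.
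\end{proof}

\subsection{Step functions and norming functions}

Let $\mathcal Q$ be a finite family of disjoint sets of finite positive measure, which we call \emph{cells}. The real linear span $V$ of their characteristic functions will be called a \emph{step space}. We denote its positive cone by $V_+$ and the value of $u\in V$ on a cell $Q$ by $u(Q)$. Since the averaging operator is a contraction, the dual of $(V,\norm\cdot_X)$ is $(V,\norm\cdot_{X'})$.

\begin{definition}
Let $0\ne u\in V_+$. A function $h\in V_+$ \emph{norms} $u$ if $\norm h_X=1$ and $\pair hu=\norm u_{X'}$.
\end{definition}

Such a function exists by compactness, although it need not be unique.

\begin{lemma}\label{LemNorming}
Assume that $h$ norms $u$.
\begin{enumerate}
\item $\norm u_{X'}-\norm{u-v}_{X'}\le\pair hv$ for every $v\in V$.
\item If $Q,Q'$ are cells and $u(Q)<u(Q')$, then $h(Q)\le h(Q')$.
\item $m_X(\norm{h\chi_B}_X)\norm u_{X'}\le\int_Bhu\,d\mu$ for every measurable set $B$.
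\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\pair h{u-v}\le\norm{u-v}_{X'}$. For (ii), use resonance to find subsets of $Q$ and $Q'$ of the same measure $t>0$, and interchange the values of $h$ on them. The resulting function $\tilde h$ has norm one, so
\begin{equation*}
0\ge\pair{\tilde h}u-\pair hu=t\bigl(h(Q)-h(Q')\bigr)\bigl(u(Q')-u(Q)\bigr).
\end{equation*}
Finally, \eqref{EqMono} gives $\int_{\mathcal R\setminus B}hu\,d\mu\le\bigl(1-m_X(\norm{h\chi_B}_X)\bigr)\norm u_{X'}$, which is (iii).
\end{proof}

\section{Resolvents of positive contractions on step spaces}\label{SecResolvents}

\subsection{Reduction to step spaces}

For a positive contraction $T$ and an integer $k\ge0$, we put
\begin{equation}\label{EqResolvent}
R_k=R_k(T)=\bigl(I+2^k(I-T)\bigr)^{-1}=\frac1{1+2^k}\sum_{i=0}^\infty(1+2^{-k})^{-i}\,T^i.
\end{equation}
This is again a positive contraction. If $n\le2^k<2n$, then the first $n$ coefficients of the series are at least $1/(2en)$. Therefore
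\begin{equation}\label{EqCesaroAbel}
\max_{n\le2^N}A_nf\le6\max_{k\le N}R_kf\qquad\text{for }f\ge0.
\end{equation}

\begin{lemma}\label{LemApprox}
Let $X$ have absolutely continuous norm, let $T$ be a positive contraction on $X$, let $0\le f\in X$, and let $N\ge0$ be an integer. Then there are step spaces $V_j$, positive contractions $T_j$ on $(V_j,\norm\cdot_X)$, and functions $0\le f_j\in V_j$ such that $\norm{f_j}_X\le\norm f_X$ and
\begin{equation*}
\max_{n\le2^N}A_nf\le6\liminf_{j\to\infty}\,\max_{k\le N}R_k(T_j)f_j\qquad\mu\text{-a.e.}
\end{equation*}
\end{lemma}

\begin{proof}
By the density of simple functions, there is an averaging operator $P_j$, with range $V_j$, such that $\norm{P_jT^if-T^if}_X\le2^{-j}$ for $0\le i<2^N$. Let $T_j$ be the restriction of $P_jT$ to $V_j$ and let $f_j=P_jf$. Induction on $i$ gives $\norm{T_j^if_j-T^if}_X\le(i+1)2^{-j}$ for $i<2^N$. These errors are summable in $j$, so $T_j^if_j\to T^if$ $\mu$-a.e. Now apply \eqref{EqCesaroAbel} to $T_j$ and $f_j$.
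\end{proof}

\subsection{Sums of adjoint resolvents}

Let $T$ be a positive contraction on a step space $(V,\norm\cdot_X)$. Its adjoint $T'$ with respect to $\pair\cdot\cdot$ is a positive contraction on $(V,\norm\cdot_{X'})$, and the adjoints of the resolvents satisfy
\begin{equation}\label{EqResolventId}
(I-T')R_k'=2^{-k}(I-R_k').
\end{equation}
The contractivity of $T$ enters our arguments through the next two lemmas. The first one plays the part of the contractivity step in the telescoping argument of \cite{GHR}.

\begin{lemma}\label{LemEnergy}
Let $a_0,\dots,a_N\in V_+$ and assume that $h$ norms $u=\sum_kR_k'a_k$. Then
\begin{equation*}
\sum_k2^{-k}\pair h{R_k'a_k}\le\sum_k2^{-k}\pair h{a_k}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\pair h{T'u}\le\norm u_{X'}=\pair hu$. Hence $\pair h{(I-T')u}\ge0$, and \eqref{EqResolventId} gives the claim.
\end{proof}

The second one is a version of the domination principle of potential theory in which several resolvents occur at once.

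\begin{lemma}\label{LemDomination}
Let $0\le l\le N$, $v=\sum_{k=0}^lR_k'a_k$ and $w=\sum_{k=l}^NR_k'b_k$, where $a_k,b_k\in V_+$. If $v\le w$ on every cell on which some $a_k$ is positive, then $v\le w$ everywhere.
\end{lemma}

\begin{proof}
Put $D=(1+2^{-l})I-T'$. By \eqref{EqResolventId}, $DR_k'=2^{-k}I+(2^{-l}-2^{-k})R_k'$. Thus $Dw\ge0$ everywhere, and $Dv\le0$ on the cells on which all the $a_k$ vanish. For $d=v-w$, it follows that $Dd\le0$ on $\{d>0\}$. As $T'$ is positive, we obtain $(1+2^{-l})d^+\le T'd^+$ everywhere. Since $T'$ is a contraction, $d^+=0$.
\end{proof}

\section{A maximal ergodic theorem}\label{SecMaximal}

In this section, $X$ satisfies the assumptions of Theorem~\ref{ThmMain}, and $c,\gamma$ are as in \eqref{EqCGamma}. Our goal is the following finite-dimensional estimate.

\begin{theorem}\label{ThmFinite}
There is $\eta_0>0$, depending only on $c$ and on the integral in \eqref{EqDini}, with the following property. Let $T$ be a positive contraction on a step space $(V,\norm\cdot_X)$, let $f\in V_+$, and let $N\ge0$ be an integer. Then the set $G=\{\max_{k\le N}R_kf>1\}$ satisfies
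\begin{equation*}
\eta_0\norm{\chi_G}_X\le\norm f_X.
\end{equation*}
\end{theorem}

We fix $V$, $T$, $f$ and $N$, and we assume that $G$ is not empty. Multiplying $\mu$ and $\norm\cdot_X$ by positive constants multiplies $\norm\cdot_{X'}$ by a constant and does not change the moduli. We may therefore assume that
\begin{equation*}
\mu(G)=\norm{\chi_G}_X=\norm{\chi_G}_{X'}=1.
\end{equation*}
We put $\eta=\norm f_X>0$. Our task is to bound $\eta$ from below, so we also assume that $\eta\le1/2$.

\subsection{Potentials}

For each cell $Q\subseteq G$, choose $\tau(Q)\in\{0,\dots,N\}$ such that $R_{\tau(Q)}f>1$ on $Q$. Partition $(0,1]$ into half-open intervals $I_Q$ of length $\mu(Q)$, one for each cell $Q\subseteq G$, arranged so that $\tau(Q)$ is \emph{non-increasing from left to right}. For $x\in I_Q$ and $u\in V$, we write $\tau(x)=\tau(Q)$ and $u(x)=u(Q)$. This parametrisation allows us to work with arbitrary fractions of cells, even when $\mu$ is atomic. Norms and pairings are still taken over the whole of $\mathcal R$, while $\abs E$ denotes the Lebesgue measure of $E\subseteq(0,1]$.

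H\"older's inequality gives
\begin{equation}\label{EqMean}
\int_0^1u\,dx=\int_Gu\,d\mu\le\min\{\norm u_X,\norm u_{X'}\}\qquad\text{for }u\in V_+.
\end{equation}
If $h\in V_+$ and $\norm h_X\le1$, then $\mu(G\cap\{h>\Lambda\})\le1/\Lambda$ for $\Lambda>0$. Lemma~\ref{LemFundamental} thus shows that $\int_Eh\,dx\le\Lambda\abs E+2\Lambda^{-\gamma}$. Choosing $\Lambda=\abs E^{-1/2}$, we get
\begin{equation}\label{EqUI}
\int_Eh\,dx\le3\abs E^{\gamma/2}\qquad\text{for every measurable }E\subseteq(0,1].
\end{equation}

\begin{definition}
Let $g\ge0$ be a bounded measurable function on $(0,1]$. For $0\le k\le N$, let $g_k\in V_+$ be equal to the mean value of $g$ over $I_Q$ on each cell $Q\subseteq G$ with $\tau(Q)=k$, and equal to zero on all other cells. The \emph{potential} of $g$ is
\begin{equation*}
Kg=\sum_{k=0}^NR_k'g_k\in V_+.
\end{equation*}
\end{definition}

The map $K$ is additive and positively homogeneous, and $\sum_k\pair h{g_k}=\int_0^1hg\,dx$ for every $h\in V$. The function $f$ will be used only through the estimate
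\begin{equation}\label{EqMass}
\int_0^1g\,dx\le\sum_k\pair{R_kf}{g_k}=\pair f{Kg}\le\eta\norm{Kg}_{X'}.
\end{equation}
We also need to solve an obstacle problem.

\begin{lemma}\label{LemObstacle}
Let $E\subseteq(0,1]$ be measurable and let $\lambda>0$. Then there is $g$ with $0\le g\le\chi_E$ such that $Kg\le\lambda$ on $\{g>0\}$ and $Kg\ge\lambda$ on $E\cap\{g<1\}$.
\end{lemma}

\begin{proof}
For $\xi=(\xi_Q)_{Q\subseteq G}$ with $\xi_Q\in[0,1]$, put $g^\xi=\sum_Q\xi_Q\chi_{E\cap I_Q}$. Let $F(\xi)_Q$ be the point of $[0,1]$ nearest to $\xi_Q+\lambda-Kg^\xi(Q)$. By Brouwer's theorem, $F$ has a fixed point $\xi$. For this point, $Kg^\xi(Q)>\lambda$ implies $\xi_Q=0$, and $Kg^\xi(Q)<\lambda$ implies $\xi_Q=1$. Take $g=g^\xi$.
\end{proof}

\subsection{Negligible sets}

For $t\in(0,1]$ and $\theta>0$, we put
\begin{align*}
\mathcal P_t&=\bigl\{Kg;\ 0\le g\le\chi_{(0,t]},\ \norm{Kg}_{X'}\le1\bigr\},\\
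a(\theta)&=\sup_{t\in(0,1]}\ \inf_{w\in\mathcal P_t}\ \bigl\lvert\{x\in(0,t];\ w(x)<\theta\}\bigr\rvert.
\end{align*}
We shall prove a recursive inequality for $a$. The starting point of the recursion is the following qualitative statement, in which no uniformity is needed.

\begin{lemma}\label{LemStart}
We have $a(\theta)\to0$ as $\theta\to0_+$.
\end{lemma}

\begin{proof}
Put $\varepsilon=(1+\norm{K\chi_{(0,1]}}_{X'})^{-1}$ and $w=\varepsilon K\chi_{(0,t]}\in\mathcal P_t$. The first term of the series \eqref{EqResolvent} gives
\begin{equation*}
w(Q)\ge\frac\varepsilon{1+2^N}\,\frac{\abs{I_Q\cap(0,t]}}{\abs{I_Q}}\qquad\text{for }Q\subseteq G.
\end{equation*}
Summing over the cells with $w(Q)<\theta$, we obtain $a(\theta)\le(1+2^N)\theta/\varepsilon$.
\end{proof}

\begin{definition}\label{DefNegligible}
Let $t,\kappa\in(0,1]$. A measurable set $U\subseteq(0,t]$ is \emph{$(t,\kappa)$-negligible} if $\int_Uh\,dx\le\kappa$ whenever $h$ norms a potential $Kg$ with $0\le g\le4\chi_{(0,t]}$ and $\norm{Kg}_{X'}\ge4\kappa$.
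\end{definition}

By \eqref{EqMean}, the whole interval $(0,1]$ is $(1,1)$-negligible. The next lemma says that the part of $(0,t]$ on which potentials cannot be made large is negligible. It is here that the modulus of $X$ is used.

\begin{lemma}\label{LemExhaustion}
For $\kappa\in(0,1]$, put $\theta(\kappa)=(\kappa/6)^{2/\gamma}\kappa\,m_X(\kappa/2)$. For every $t\in(0,1]$ there are a $(t,\kappa)$-negligible set $U$ and $w\in\mathcal P_t$ such that $w\ge\theta(\kappa)$ on $(0,t]\setminus U$.
\end{lemma}

\begin{proof}
Put $\beta=(\kappa/6)^{2/\gamma}$ and $\lambda=\kappa\,m_X(\kappa/2)$. For as long as possible, choose $w_1,w_2,\ldots\in\mathcal P_t$ such that each of the sets $\{x\in(0,t];\ w_i(x)\ge\lambda\}$ adds more than $\beta$ to the measure of the union of the previous ones. The process stops after $n\le1/\beta$ steps, possibly with $n=0$. Let $U$ be the part of $(0,t]$ not covered by these sets. Then $w=\beta(w_1+\dots+w_n)$ belongs to $\mathcal P_t$, and $w\ge\beta\lambda=\theta(\kappa)$ on $(0,t]\setminus U$.

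Let $g$ and $h$ be as in Definition~\ref{DefNegligible}. The function $v=\kappa Kg/\norm{Kg}_{X'}$ belongs to $\mathcal P_t$, has norm $\kappa$, and is normed by $h$. As the process has stopped, $\abs{U\cap\{v\ge\lambda\}}\le\beta$. By \eqref{EqUI}, the integral of $h$ over this set is at most $\kappa/2$. For $B=G\cap\{v<\lambda\}$, Lemma~\ref{LemNorming}(iii) and \eqref{EqMean} give
\begin{equation*}
\kappa\,m_X(\norm{h\chi_B}_X)\le\int_Bhv\,d\mu<\lambda=\kappa\,m_X(\kappa/2).
\end{equation*}
Hence $\int_Bh\,d\mu\le\norm{h\chi_B}_X<\kappa/2$. Together, these bounds show that $\int_Uh\,dx\le\kappa$.
\end{proof}

\subsection{Barriers}

We now show that negligible sets are small. In this subsection we fix a $(t,\kappa)$-negligible set $U$ and put
\begin{equation*}
L=28/c,\qquad\delta=L\eta\kappa.
\end{equation*}

\begin{definition}
Let $s\in(0,t]$ and $\theta>0$. A potential $w=Kb$ is a \emph{barrier of height $\theta$ at $s$} if
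\begin{equation*}
0\le b\le\max\{\chi_U,\kappa\}\,\chi_{(0,s]},\qquad\norm w_{X'}\le L\kappa,\qquad\abs{U\cap\{w\ge\theta\}}\ge\delta.
\end{equation*}
\end{definition}

By \eqref{EqMean}, the height of any barrier satisfies $\theta\delta\le L\kappa$, that is,
\begin{equation}\label{EqHeight}
\theta\le1/\eta.
\end{equation}
The following lemma is the core of the proof.

\begin{lemma}\label{LemDoubling}
Let $0<s<s'\le t$ and $\abs{U\cap(s,s']}=4\delta$. If there is a barrier of height $\theta$ at $s$, then there is a barrier of height $2\theta$ at $s'$.
\end{lemma}

\begin{proof}
Let $w=Kb$ be the given barrier. One of the sets
\begin{equation*}
E_1=U\cap(s,s']\cap\{w<\theta/2\},\qquad E_2=U\cap(s,s']\cap\{w\ge\theta/2\}
\end{equation*}
has measure at least $2\delta$; call it $E$. Let $g$ be given by Lemma~\ref{LemObstacle} for this set and $\lambda=2\theta$, and put $v=Kg$. We claim that
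\begin{equation}\label{EqClaim}
\norm v_{X'}\le L\kappa.
\end{equation}
Once this is known, \eqref{EqMass} gives $\abs{\{g=1\}}\le\delta$. Then $E\cap\{g<1\}$ has measure at least $\delta$ and $v\ge2\theta$ on it, so $v$ is the required barrier.

Suppose that \eqref{EqClaim} fails. Then $\norm w_{X'}\le\norm v_{X'}$. Every $u\in V$ with $v\le u\le4w+v$ thus satisfies $L\kappa<\norm u_{X'}\le5\norm v_{X'}$, and \eqref{EqMono}, applied in $X'$, yields
\begin{equation}\label{EqGain}
\norm u_{X'}-\norm{u-v}_{X'}\ge c\norm u_{X'}>28\kappa.
\end{equation}
Put $l=\tau(s)$. Since $\tau$ is non-increasing, $b_j=0$ for $j<l$ and $g_j=0$ for $j>l$. We also note that, by \eqref{EqMean},
\begin{equation}\label{EqSource}
\int_0^1hb\,dx\le2\kappa\qquad\text{whenever }h\in V_+,\ \norm h_X=1\text{ and }\int_Uh\,dx\le\kappa.
\end{equation}

\emph{Case 1: $E=E_1$.} For $0\le k\le l+1$, put
\begin{equation*}
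u_k=4w+\sum_{j=k}^lR_j'g_j=K\bigl(4b+g\chi_{\{\tau\ge k\}}\bigr).
\end{equation*}
These functions decrease from $u_0=4w+v$ to $u_{l+1}=4w$. Let $n$ be the largest $k\le l$ such that $\norm{u_k}_{X'}\ge4\kappa$; it exists because $\norm{u_0}_{X'}>L\kappa$. Then
\begin{equation}\label{EqInitial}
\norm{u_{n+1}}_{X'}\le\norm{4w}_{X'}+4\kappa.
\end{equation}
Fix $k\le n$ and let $h_k$ norm $u_k$. The functions $b$ and $g$ have disjoint supports, so $4b+g\le4\chi_{(0,t]}$. As $U$ is negligible, $\int_Uh_k\,dx\le\kappa$. Hence the set $U\cap\{w\ge\theta\}$, which has measure at least $\delta$, contains a point $y$ with $h_k(y)\le\kappa/\delta$. If $g(x)>0$, then $w(x)<\theta/2$ and $v(x)\le2\theta$, and therefore $u_k(x)<4\theta\le u_k(y)$. Lemma~\ref{LemNorming}(ii) now shows that
\begin{equation}\label{EqRank}
h_k\le\kappa/\delta\qquad\text{on }\{g>0\}.
\end{equation}
We apply Lemma~\ref{LemNorming}(i), then Lemma~\ref{LemEnergy} to $u_k=\sum_{j\ge k}R_j'(g_j+4b_j)$, and finally \eqref{EqRank} and \eqref{EqSource}. This gives
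\begin{align*}
\norm{u_k}_{X'}-\norm{u_{k+1}}_{X'}\le\pair{h_k}{R_k'g_k}
&\le\sum_{j\ge k}2^{k-j}\pair{h_k}{g_j+4b_j}\\
&\le\frac\kappa\delta\sum_{j\ge k}2^{k-j}\int_{\mathcal R}g_j\,d\mu+8\kappa\,2^{k-l}.
\end{align*}
Summing over $0\le k\le n$ and using $\int_0^1g\,dx\le4\delta$, we get $\norm{u_0}_{X'}-\norm{u_{n+1}}_{X'}\le8\kappa+16\kappa$. With \eqref{EqInitial}, it follows that $\norm{u_0}_{X'}-\norm{4w}_{X'}\le28\kappa$. This contradicts \eqref{EqGain} for $u=u_0$.

\emph{Case 2: $E=E_2$.} Now $v\le2\theta\le4w$ on $\{g>0\}$, so $v\le4w$ everywhere by Lemma~\ref{LemDomination}. Put
\begin{equation*}
u=4w+\sum_{j=0}^l2^{j-l}R_j'g_j=K\bigl(4b+2^{\tau-l}g\bigr).
\end{equation*}
Then $v\le u\le4w+v$, and in particular $\norm u_{X'}\ge4\kappa$. Let $h$ norm $u$. Since $4b+2^{\tau-l}g\le4\chi_{(0,t]}$, we have $\int_Uh\,dx\le\kappa$. Lemma~\ref{LemEnergy} with $a_j=4b_j+2^{j-l}g_j$, together with \eqref{EqSource}, yields
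\begin{equation*}
\pair hv\le\sum_j2^{l-j}\pair h{R_j'a_j}\le\sum_j2^{l-j}\pair h{a_j}\le\int_0^1h\,(4b+g)\,dx\le9\kappa.
\end{equation*}
In view of Lemma~\ref{LemNorming}(i), this contradicts \eqref{EqGain}.
\end{proof}

\begin{lemma}\label{LemSmall}
For every $\theta\in(0,1]$, we have
\begin{equation*}
\abs U\le a(\theta)+10L\eta\kappa\log_2\frac1{\eta\kappa\theta}.
\end{equation*}
\end{lemma}

\begin{proof}
Denote the logarithm by $\ell$; as $\eta\le1/2$, we have $\ell\ge1$. We may assume that $\abs U>a(\theta)+2\delta$. Choose $s$ such that $\abs{U\cap(0,s]}=a(\theta)+2\delta$. By the definition of $a$, there is $w\in\mathcal P_s$ with $w\ge\theta$ on all of $(0,s]$ except for a set of measure at most $a(\theta)+\delta$. Then $\kappa w$ is a barrier of height $\kappa\theta$ at $s$.

Let $n$ be the integer part of $\abs{U\cap(s,t]}/(4\delta)$. Applying Lemma~\ref{LemDoubling} $n$ times, we obtain a barrier of height $2^n\kappa\theta$. By \eqref{EqHeight}, $n\le\ell$. Consequently, $\abs U\le a(\theta)+2\delta+4\delta(\ell+1)\le a(\theta)+10\delta\ell$.
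\end{proof}

\subsection{Proof of the maximal inequality}

\begin{proof}[Proof of Theorem~\ref{ThmFinite}]
For $i\ge0$, put $\theta_i=\theta(2^{-i})$, in the notation of Lemma~\ref{LemExhaustion}, and
\begin{equation*}
\Delta_i=10L\eta\,2^{-i}\log_2\frac{2^i}{\eta\,\theta_{i+1}}.
\end{equation*}
By Lemma~\ref{LemSmall}, every $(t,2^{-i})$-negligible set has measure at most $a(\theta_{i+1})+\Delta_i$. Since $(0,1]$ is $(1,1)$-negligible, this gives $1\le a(\theta_1)+\Delta_0$. Combined with Lemma~\ref{LemExhaustion}, it also gives $a(\theta_i)\le a(\theta_{i+1})+\Delta_i$ for $i\ge1$. As $a(\theta_i)\to0$ by Lemma~\ref{LemStart}, we conclude that $1\le\sum_{i\ge0}\Delta_i$. Now
\begin{equation*}
\log_2\frac1{\theta_{i+1}}\le\frac{3(i+4)}\gamma+\log_2\frac1{m_X(2^{-i-2})},
\end{equation*}
and, as $m_X$ is non-decreasing,
\begin{equation*}
\sum_{i\ge0}2^{-i}\log_2\frac1{m_X(2^{-i-2})}\le8\int_0^1\log_2\frac1{m_X(\varepsilon)}\,d\varepsilon.
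\end{equation*}
Hence $1\le10L\eta\,(2\log_2(1/\eta)+C_0)$, where $C_0$ depends only on $c$ and on the integral in \eqref{EqDini}. The right-hand side tends to zero with $\eta$, which gives the required lower bound.
\end{proof}

\begin{proof}[Proof of \eqref{EqWeak}]
By homogeneity, we may assume that $f\ge0$ and $s=6$. Fix $N$. By Lemma~\ref{LemReflexive}, we may take $T_j$ and $f_j$ as in Lemma~\ref{LemApprox}. Put $G_j=\{\max_{k\le N}R_k(T_j)f_j>1\}$. The characteristic function of $\{\max_{n\le2^N}A_nf>6\}$ is at most $\liminf_j\chi_{G_j}$. By the Fatou property and Theorem~\ref{ThmFinite}, its norm is at most $\norm f_X/\eta_0$. Letting $N\to\infty$, we obtain \eqref{EqWeak} with $C=6/\eta_0$.
\end{proof}

\section{Pointwise ergodicity of positive contractions}\label{SecPointwise}

\subsection{The pointwise ergodic theorem}

With the maximal inequality at hand, it suffices to prove convergence on a dense subspace.

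\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The space $X$ is reflexive by Lemma~\ref{LemReflexive}. By the mean ergodic theorem \cite{Lorch}, the means $A_n$ converge strongly to a contraction $\Pi$, and $X_0=\operatorname{Ker}(I-T)+\operatorname{Im}(I-T)$ is dense in $X$.

If $f=Tf$, then $A_nf=f$. If $f=g-Tg$, then $A_nf=(g-T^ng)/n$. Let $\varepsilon>0$, let $F$ have finite positive measure, and put $B_n=F\cap\{\abs{T^ng}>\varepsilon n\}$. By Lemma~\ref{LemFundamental},
\begin{equation*}
\varepsilon n\,\mu(B_n)\le\norm{T^ng}_X\norm{\chi_{B_n}}_{X'}\lesssim\mu(B_n)^\gamma,
\end{equation*}
with a constant independent of $n$. Thus $\mu(B_n)\lesssim n^{-1/(1-\gamma)}$, which is summable. The Borel--Cantelli lemma and $\sigma$-finiteness show that $T^ng/n\to0$ $\mu$-a.e. Therefore $A_nf\to\Pi f$ $\mu$-a.e.~for every $f\in X_0$.

For arbitrary $f\in X$, put $\Omega=\limsup_n\abs{A_nf-\Pi f}$. If $f_0\in X_0$, then $\Omega\le T^{\#}(f-f_0)+\abs{\Pi(f-f_0)}$ $\mu$-a.e. Hence \eqref{EqWeak} gives
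\begin{equation*}
s\,\norm{\chi_{\{\Omega>2s\}}}_X\le(C+1)\norm{f-f_0}_X\qquad\text{for every }s>0.
\end{equation*}
The right-hand side can be made arbitrarily small, so $\Omega=0$ $\mu$-a.e.
\end{proof}

\subsection{Lorentz and Orlicz spaces}

Being a contraction depends on the choice of norm, so we specify the norms in the following examples. If $m_X$ and $m_{X'}$ are both of power type, then Theorem~\ref{ThmMain} applies to $X'$ as well as to $X$.

\begin{example}\label{ExLorentz}
Let $1<q\le p<\infty$. The usual norm of $L^{p,q}$, defined through the non-increasing rearrangement $f^*$, satisfies
\begin{equation*}
\norm f_{p,q}^q=\int_0^\infty f^*(t)^q\,t^{q/p-1}\,dt=p\int_0^\infty\mu(\{\abs f>s\})^{q/p}s^{q-1}\,ds.
\end{equation*}
The distribution functions of disjointly supported functions add. Hence the subadditivity of $t\mapsto t^{q/p}$ gives an upper $q$-estimate, and the reverse Minkowski inequality in $L^{q/p}$ gives a lower $p$-estimate, both with constant one. By Proposition~\ref{PropSufficient}, every positive contraction on $L^{p,q}$ is pointwise ergodic. The same holds for $1<p<q<\infty$ when $L^{p,q}$ is normed as the associate space of $L^{p',q'}$.
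\end{example}

\begin{example}\label{ExOrlicz}
Let $\Phi$ be a Young function, finite and positive on $(0,\infty)$, such that for some $1<p\le r<\infty$
\begin{equation}\label{EqOrlicz}
\Phi(t)/t^p\text{ is non-decreasing}\quad\text{and}\quad\Phi(t)/t^r\text{ is non-increasing}.
\end{equation}
This is the familiar reformulation of the requirement that $\Phi$ and its complementary function $\Psi$ satisfy the global $\Delta_2$ condition. Equip $X=L^\Phi$ with the Luxemburg norm, whose unit ball is $\{f;\ \int\Phi(\abs f)\,d\mu\le1\}$. On this ball, $\norm f_X^r\le\int\Phi(\abs f)\,d\mu\le\norm f_X^p$. It follows that $X$ satisfies an upper $p$-estimate and a lower $r$-estimate with constant one. Thus Theorem~\ref{ThmMain} applies to $L^\Phi$ with the Luxemburg norm and, on interchanging $\Phi$ and $\Psi$, also with the Orlicz norm.
\end{example}

For Orlicz spaces, the norming functions have a common majorant. The telescoping argument of \cite{AMS,GHR} can then be used without barriers, and it gives more.

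\begin{theorem}\label{ThmOrlicz}
Let $\Phi$ satisfy \eqref{EqOrlicz} and let $X=L^\Phi$ carry the Luxemburg norm. Then every positive contraction $T$ on $X$ satisfies $\norm{T^{\#}f}_X\le C\norm f_X$, where $C$ depends only on $p$ and $r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemApprox} and the Fatou property, it suffices to estimate $F=\max_{k\le N}R_kf$ when $T$ acts on a step space $V$ and $0\ne f\in V_+$. Choose $g\in V_+$ with $\norm g_{X'}=1$ and $\pair Fg=\norm F_X$. Write $g=\sum_kg_k$, where $g_k\in V_+$ is supported in $\{F=R_kf\}$, and put $u_k=\sum_{j\ge k}R_j'g_j$. Then $\norm F_X=\pair f{u_0}$, so we have to bound $\norm{u_0}_{X'}$.

Let $n$ be the largest $k$ with $\norm{u_k}_{X'}\ge\frac12\norm{u_0}_{X'}$. For $k\le n$, let $h_k$ norm $u_k$. Then $h_k$ maximises $\pair h{u_k}$ on $V_+$ subject to $\int\Phi(h)\,d\mu\le1$. Hence there is a Lagrange multiplier $\lambda\ge0$ such that, on each cell, the value of $h_k$ maximises $t\mapsto tu_k-\lambda\Phi(t)$ over $t\ge0$. Comparison with $2h_k$ and with $0$ gives
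\begin{equation*}
\lambda\Phi(h_k)\le h_ku_k\le\lambda\Phi(2h_k).
\end{equation*}
Integrating the second inequality, we get $\norm{u_k}_{X'}\le2^r\lambda$. The first one then shows that $\Phi(h_k)\le h_ky$, where $y=2^{r+1}u_0/\norm{u_0}_{X'}$. The function $\Phi(t)/t$, with value $0$ at $0$, is an increasing bijection of $[0,\infty)$. If $H\in V_+$ is defined by $\Phi(H)/H=y$, then $h_k\le H$ for all $k\le n$.

Young's inequality gives $2\Phi(H)=2yH\le\Phi(H)+\Psi(2y)$. Moreover, $\Psi(at)\le a^{p'}\Psi(t)$ for $a\ge1$ by \eqref{EqOrlicz}, and $\int\Psi(\abs u)\,d\mu\le1$ whenever $\norm u_{X'}\le1$. Thus $\int\Phi(H)\,d\mu\le2^{(r+2)p'}$, and so $\norm H_X\le2^{(r+2)p'}$. Finally, Lemmas~\ref{LemNorming}(i) and~\ref{LemEnergy} yield
\begin{equation*}
\tfrac12\norm{u_0}_{X'}\le\sum_{k\le n}\pair{h_k}{R_k'g_k}\le\sum_{k\le n}\sum_{j\ge k}2^{k-j}\pair H{g_j}\le2\pair Hg\le2\norm H_X.\qedhere
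\end{equation*}
\end{proof}

\section{Optimality of the results}\label{SecSharp}

To prove Theorem~\ref{ThmSharp}, we first construct finite-dimensional lattices with good geometry on which no uniform maximal inequality holds. We then place their coordinates at widely separated scales of an r.i.~space.

In this section, a lattice norm is called \emph{$p$-convex} if $\norm{(\abs f^p+\abs g^p)^{1/p}}^p\le\norm f^p+\norm g^p$ for all $f,g$, and \emph{$p$-concave} if the reverse inequality holds. Thus the constants are always equal to one. A $p$-convex norm is $q$-convex for $1\le q\le p$ \cite[Proposition~1.d.5]{LT}, and it satisfies an upper $p$-estimate with constant one.

\subsection{A family of finite-dimensional lattices}

Let $\mathbf 1=(1,\dots,1)\in\mathbb R^M$, and define $B$ on $\mathbb R^M\times\mathbb R^M$ by $B(a,b)=(a',b')$, where
\begin{equation*}
a_k'=(1-2^{-k})a_k,\qquad b_k'=(1-2^{-k})b_k+2^{-k}a_k\qquad\text{for }1\le k\le M.
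\end{equation*}
The coordinate $b_k$ of $B^i(\mathbf 1,0)$ equals $i2^{-k}(1-2^{-k})^{i-1}$. Hence
\begin{equation}\label{EqActive}
\text{the coordinate }b_k\text{ of }(1-2^{-M})^iB^i(\mathbf 1,0)\text{ is at least }4^{-4}\text{ for }2^k\le i<2^{k+1}.
\end{equation}

\begin{lemma}\label{LemLattice}
Let $1<p<2$ and $r=p'$. There is a $p$-convex and $r$-concave lattice norm $\norm\cdot_{(M)}$ on $\mathbb R^M\times\mathbb R^M$ for which $B$ is a contraction and
\begin{equation*}
\max\{\norm a_\infty,\norm b_p\}\le\norm{(a,b)}_{(M)},\qquad\norm{(\mathbf 1,0)}_{(M)}\lesssim M^{1/r}.
\end{equation*}
\end{lemma}

\begin{proof}
The row and column sums of $B$ are at most one, so $B$ is a contraction for $\norm\cdot_2$. Put $\nu(a,b)=\norm a_\infty+\norm b_1$ and $\norm x_0=\sup_{i\ge0}\nu(B^i\abs x)$. This is a lattice norm for which $B$ is a contraction. The sums $\sum_{k\ge1}i2^{-k}(1-2^{-k})^{i-1}$ are bounded in $i$, so $\nu\le\norm\cdot_0\lesssim\nu$ uniformly in $M$. Let $\vartheta=2/r$, and let $\norm\cdot_{(M)}$ be the norm of the Calder\'on product \cite{Calderon},
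\begin{equation*}
\norm x_{(M)}=\inf\bigl\{\norm{x_0}_0^{1-\vartheta}\norm{x_1}_2^\vartheta;\ x_0,x_1\ge0,\ \abs x\le x_0^{1-\vartheta}x_1^\vartheta\bigr\}.
\end{equation*}
H\"older's inequality gives $B(x_0^{1-\vartheta}x_1^\vartheta)\le(Bx_0)^{1-\vartheta}(Bx_1)^\vartheta$, so $B$ is a contraction. Since $1/p=(1-\vartheta)+\vartheta/2$, it also gives the $p$-convexity and the lower bound for the norm. The upper bound follows by taking $x_0=x_1=(\mathbf 1,0)$. The dual norm is the Calder\'on product of the dual norms \cite{Calderon}, so it is $p$-convex as well, which means that $\norm\cdot_{(M)}$ is $r$-concave (cf.~\cite{Pisier}).
\end{proof}

\begin{remark}
By \eqref{EqActive}, $B^{\#}(\mathbf 1,0)\ge4^{-5}(0,\mathbf 1)$. Since $\norm{(0,\mathbf 1)}_{(M)}\ge M^{1/p}$ and $p<r$, the constant in \eqref{EqWeak} is unbounded on these lattices, although their moduli and those of their duals are of power type uniformly in $M$. Thus rearrangement invariance is essential for the maximal inequality in Theorem~\ref{ThmMain}.
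\end{remark}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
We prove (i) in Steps~1--5 and (ii) in Step~6.

\emph{Step 1: parameters.} Given $\alpha>1$, choose $1<q<p<2$ and $\sigma$ such that $1/\alpha<\sigma<1/p-1/r$, where $r=p'$. Put
\begin{equation*}
\Theta(y)=\int_0^y2t\exp(-t^{-\alpha})\,dt,\qquad\Theta_n(y)=4^{-n}\Theta(2^ny)\quad\text{for }n\ge0.
\end{equation*}
The functions $\Theta_n(\sqrt y)$ are convex, $\Theta(y)/y^2$ is non-decreasing, $\Theta(y)\le\Theta_n(y)\le y^2$, and $\Theta_n'(y)\le2y$. Let $\Theta(y_*)=1$. A change of variables shows that
\begin{equation*}
\Theta(\lambda y)\le\exp\bigl(-(\lambda^{-\alpha}-1)y_*^{-\alpha}\bigr)\Theta(y)\qquad\text{for }0<\lambda\le1,\ 0\le y\le y_*.
\end{equation*}
Since $\alpha\sigma>1$, we can choose for each $n\ge1$ an integer $M_n$ so large that $M_n^{1/p-1/r-\sigma}\ge4^n$ and that $\rho_n=M_n^{-\sigma}$ and $d_n=2^{-M_n}$ satisfy
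\begin{equation}\label{EqParameters}
3\cdot2^n\rho_n\le1,\qquad\Theta(3\cdot2^n\rho_ny)\le d_n\Theta(y)\quad\text{for }0\le y\le y_*.
\end{equation}
Divide the positive integers into consecutive blocks $J_n$ of length $2M_n$, $n\ge1$. We identify $\mathbb R^{J_n}$ with $\mathbb R^{M_n}\times\mathbb R^{M_n}$, equip it with the norm $\norm\cdot_{(M_n)}$, and denote the operator $B$ on it by $B_n$.

Put $\omega_0=1$ and choose $\omega_j>0$, $j\ge1$, such that $\norm{(\omega_j)_{j\in J_n}}_{(M_n)}\le2^{-n}d_n$. Then put $\varepsilon_0=0$ and choose $\varepsilon_j>0$, $j\ge1$, such that
\begin{equation}\label{EqErrors}
\varepsilon_j+\sum_{n\ge1}\ \sum_{i\in J_n\setminus\{j\}}\frac{\varepsilon_{\max\{i,j\}}}{\rho_n}\le\omega_j\qquad\text{for all }j\ge0.
\end{equation}
For this, it suffices to make the first term at most $\omega_j/2$ and the term with index $i$ at most $2^{-i-1}\omega_j$, which imposes only finitely many conditions on each $\varepsilon_l$.

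\emph{Step 2: the space.} Let $\norm\cdot_\Upsilon$ be the Luxemburg norm on $(0,\infty)$ for the Young function $\Upsilon(t)=\int_0^t2\min\{u,u^{q-1}\}\,du$. As $\Upsilon(t^{1/q})$ is convex and $\Upsilon(t^{1/2})$ is concave, this norm is $q$-convex and $2$-concave. Also, $\Upsilon(1)=1$ and $\norm f_\Upsilon\le2\min\{\norm f_q,\norm f_2\}$.

Let $I_0=(0,1),I_1,I_2,\dots$ be disjoint intervals of lengths $\ell_0=1,\ell_1,\ell_2,\dots$, and put
\begin{equation*}
e_j=\ell_j^{-1/p}\chi_{I_j},\qquad N_j(f)=\ell_j^{1/p}\norm{f(\ell_j\,\cdot\,)}_\Upsilon.
\end{equation*}
Then $N_j(e_j)=1$ and $N_j(f)\le2\min\{\ell_j^{1/p-1/q}\norm f_q,\ \ell_j^{1/p-1/2}\norm f_2\}$. Since $q<p<2$, we can choose the lengths successively so that
\begin{equation*}
2\ell_j^{1/p-1/q}\le\varepsilon_j,\qquad N_j(e_i)\le\varepsilon_j,\qquad N_i(e_j)\le\varepsilon_j\qquad\text{for }0\le i<j.
\end{equation*}
Define $Y_0(f)=N_0(f)$ and $Y_n(f)=\norm{(N_j(f))_{j\in J_n}}_{(M_n)}$ for $n\ge1$, and finally
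\begin{equation*}
\norm f_X=\inf\Bigl\{\lambda>0;\ \sum_{n\ge0}\Theta_n\bigl(Y_n(f)/\lambda\bigr)\le1\Bigr\}.
\end{equation*}
This is an r.i.~lattice norm with the Fatou property, and
\begin{equation}\label{EqNormBounds}
y_*^{-1}\sup_nY_n(f)\le\norm f_X\le\Bigl(\sum_nY_n(f)^2\Bigr)^{1/2}.
\end{equation}
As $N_j(f)\le\omega_j\norm f_q$ for $j\ge1$, we have $\norm f_\Upsilon\lesssim\norm f_X\lesssim\norm f_q$. Thus $X$ is an r.i.~Banach function space.

The separation of scales is used as follows. Let $F=g+\sum_{i\ge1}x_ie_i$, where $g$ is supported in $(0,1)$, $\norm g_p\le z$, and $0\le x_i\le z/\rho_n$ for $i\in J_n$. By \eqref{EqErrors}, $N_0(F)\le3z$ and $N_j(F)\le x_j+\omega_jz$ for $j\ge1$. Hence
\begin{equation}\label{EqSeparation}
Y_0(F)\le3z,\qquad Y_n(F)\le\norm{(x_j)_{j\in J_n}}_{(M_n)}+2^{-n}d_nz\quad\text{for }n\ge1.
\end{equation}

\emph{Step 3: the moduli.} The norm of $X$ is a composition of $q$-convex lattice norms, so it is $q$-convex. By Proposition~\ref{PropSufficient}(iii), $m_{X'}$ is of power type.

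Let $0\le g\le f$, $\norm f_X=1$ and $\norm g_X\ge\varepsilon$. Put $y_n=Y_n(f)$, and write $z_n=Y_n(g)=t_ny_n$ with $t_n\in[0,1]$. By \eqref{EqNormBounds}, $\sum_nz_n^2\ge\varepsilon^2$. The indices with $2^nz_n<\varepsilon/2$ contribute at most $\varepsilon^2/3$ to this sum, and the others satisfy $\Theta_n(z_n)\ge4\varepsilon^{-2}\Theta(\varepsilon/2)z_n^2$. Using also the convexity of $\Theta_n$, we get
\begin{equation*}
\sum_nt_n\Theta_n(y_n)\ge\sum_n\Theta_n(z_n)\ge\Theta(\varepsilon/2).
\end{equation*}
The $2$-concavity of $N_j$ gives $N_j(f-g)^2+N_j(g)^2\le N_j(f)^2$, and hence the same inequality with exponent $r$. By Lemma~\ref{LemLattice}, $Y_n(f-g)^r+z_n^r\le y_n^r$, so $Y_n(f-g)\le(1-t_n^r/r)y_n$. Since $\sum_n\Theta_n(y_n)\le1$, convexity and H\"older's inequality yield
\begin{equation*}
\sum_n\Theta_n\bigl(Y_n(f-g)\bigr)\le1-\frac1r\sum_nt_n^r\,\Theta_n(y_n)\le1-\frac1r\,\Theta(\varepsilon/2)^r.
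\end{equation*}
Distinguishing whether or not $2^ny_n\ge1$, we see that $\sum_ny_n^2\le C_1$, where $C_1=4/3+1/\Theta(1)$. As $\Theta_n'(y)\le2y$, multiplying $f-g$ by $1+\zeta$, $\zeta\in(0,1]$, increases the left-hand side above by at most $3C_1\zeta$. Thus $\norm{f-g}_X\le(1+\zeta)^{-1}$ for $\zeta=\Theta(\varepsilon/2)^r/(3C_1r)$. We conclude that
\begin{equation}\label{EqModulusExample}
m_X(\varepsilon)\gtrsim\Theta(\varepsilon/2)^r.
\end{equation}
Finally, $\Theta(\varepsilon/2)\gtrsim\varepsilon^2\exp(-(4/\varepsilon)^\alpha)$, and so $m_X(\varepsilon)\ge\exp(-C\varepsilon^{-\alpha})$.

\emph{Step 4: the operator.} For $f\in X$ and $n\ge1$, put
\begin{equation*}
x^n(f)=\bigl(a^n(f),b^n(f)\bigr)=\Bigl(\ell_j^{1/p-1}\int_{I_j}f\Bigr)_{j\in J_n}.
\end{equation*}
By Jensen's inequality, the coordinate with index $j$ is at most $N_j(f)$ in modulus. Hence $\norm{x^n(f)}_{(M_n)}\le Y_n(f)$. Let $G_{n,k}=\bigl(\frac{k-1}{M_n},\frac k{M_n}\bigr)$ and define
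\begin{equation*}
Tf=\sum_{n\ge1}\rho_nM_n^{1/p}\sum_{k=1}^{M_n}b_k^n(f)\,\chi_{G_{n,k}}+\sum_{n\ge1}(1-d_n)\sum_{j\in J_n}\bigl(B_nx^n(f)\bigr)_j\,e_j.
\end{equation*}
We show that this positive linear map is a contraction on $X$. Let $f\ge0$ and $\norm f_X\le1$. Put $y_n=Y_n(f)\le y_*$ and $z=\sum_{n\ge1}\rho_ny_n<\infty$. The first sum in the definition of $Tf$ converges in $L^p(0,1)$ and has norm at most $z$ there. In the second sum, the coefficient of $e_j$, $j\in J_n$, is at most $y_n\le z/\rho_n$. So \eqref{EqSeparation} gives $Y_0(Tf)\le3z$ and $Y_n(Tf)\le(1-d_n)y_n+d_n2^{-n}z$ for $n\ge1$. By convexity,
\begin{align*}
\sum_{n\ge0}\Theta_n\bigl(Y_n(Tf)\bigr)&\le\Theta(3z)+\sum_{n\ge1}\bigl((1-d_n)\Theta_n(y_n)+d_n4^{-n}\Theta(z)\bigr)\\
&\le1-\sum_{n\ge1}d_n\Theta_n(y_n)+2\Theta(3z).
\end{align*}
Convexity and \eqref{EqParameters} also give
\begin{equation*}
\Theta(3z)\le\sum_{n\ge1}2^{-n}\Theta(3\cdot2^n\rho_ny_n)\le\frac12\sum_{n\ge1}d_n\Theta_n(y_n).
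\end{equation*}
Therefore $\norm{Tf}_X\le1$.

\emph{Step 5: divergence.} Let $f=\sum_{j\ge1}x_je_j$, where $(x_j)_{j\in J_n}=2^{-n}M_n^{-1/r}(\mathbf 1,0)$. Lemma~\ref{LemLattice} and \eqref{EqSeparation} with $z=1$ give $Y_n(f)\lesssim2^{-n}$, so $f\in X$. By the definition of $T$,
\begin{equation*}
x^n(T^if)=2^{-n}M_n^{-1/r}(1-d_n)^iB_n^i(\mathbf 1,0).
\end{equation*}
Hence \eqref{EqActive} shows that
\begin{equation}\label{EqOrbit}
b_k^n(T^if)\ge4^{-4}\,2^{-n}M_n^{-1/r}\qquad\text{for }1\le k\le M_n,\ 2^k\le i<2^{k+1}.
\end{equation}
Applying $T$ once more and averaging, we find that on $G_{n,k}$
\begin{equation*}
A_{2^{k+2}}f\ge4^{-5}\,2^{-n}\rho_nM_n^{1/p-1/r}\ge4^{-5}\,2^n.
\end{equation*}
For each $n$, the intervals $G_{n,k}$ cover almost all of $(0,1)$. The Ces\`aro means of $f$ are thus unbounded at almost every point of $(0,1)$, which proves (i).

\emph{Step 6: proof of} (ii). Keep $p$, $q$, $M_n$ and $d_n$ from Step~1, for any fixed $\alpha>1$, and repeat the construction with $\Theta(y)=y^2$ and $\rho_n=2^{-n}d_n/3$. Then \eqref{EqParameters} holds again. The arguments above show that $m_{X'}$ is of power type, that \eqref{EqModulusExample} holds, that $T$ is a positive contraction, and that $f\in X$ satisfies \eqref{EqOrbit}. Now \eqref{EqModulusExample} says that $m_X$ is of power type too. On the other hand, \eqref{EqOrbit} gives $b_k^n(A_{2^{k+2}}f)\ge4^{-5}\,2^{-n}M_n^{-1/r}$ for $1\le k\le M_n$. The same lower bound therefore holds for $N_j(T^{\#}f)$ for every $j$ in the second half of $J_n$, and Lemma~\ref{LemLattice} yields
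\begin{equation*}
Y_n(T^{\#}f)\ge4^{-5}\,2^{-n}M_n^{1/p-1/r}\ge4^{-5}\,2^n.
\end{equation*}
By \eqref{EqNormBounds}, $T^{\#}f\notin X$.
\end{proof}

\end{document}
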